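\documentclass{scrartcl}
\usepackage{fullpage,amsmath,amsthm,amssymb,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TC}{\textsc{Temporal Coloring}}
\newcommand{\SW}{\textsc{SW-Temp.\ Coloring}}

\begin{document}
\title{The Approximation Threshold of Sliding Window Temporal Coloring on Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A temporal graph is a graph whose edges are active only at specified time slots. In a sliding window temporal coloring, vertices may change color at every slot, and an edge must be properly colored while active at least once in each window of $\Delta$ slots in which it occurs. Mertzios, Molter, and Zamaraev showed that $\OPT+1$ colors can be found efficiently if the underlying graph has a small vertex cover, and asked whether a smaller parameter would do.

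We determine the exact approximation threshold on underlying graphs of bounded treewidth. For every fixed $\Delta\ge2$, a coloring with $2\,\OPT-1$ colors can be found in polynomial time, while finding one with $2\,\OPT-2$ colors is NP-hard. If $\Delta$ is part of the input, we obtain $2\,\OPT$ colors in polynomial time and $2\,\OPT+1$ colors in linear FPT time. The lifetime is unrestricted in all these results. The factor two is caused by the sliding of the window: for a single window of any length we obtain $\OPT+1$ colors. We also give a $3$-approximation for every proper minor-closed class. Finally, we extend the additive error of one from vertex cover to odd cycle transversal, provided that $\Delta$ is fixed or $\OPT\ge3$.
\end{abstract}

\section{Introduction}

Many networks have a fixed set of participants but links that come and go, as when radio devices move in and out of each other's range. Following Kempe, Kleinberg, and Kumar~\cite{KKK}, such a network is described by a graph together with the times at which each edge is available.

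\begin{definition}[Temporal Graph]
A \emph{temporal graph} $(G,\lambda)$ consists of a simple graph $G=(V,E)$, its \emph{underlying graph}, and a finite nonempty set $\lambda(e)$ of positive integers for each $e\in E$. The edge $e$ is \emph{active} at the \emph{slots} in $\lambda(e)$. The last slot at which some edge is active is the \emph{lifetime}~$T$.
\end{definition}

On static graphs, small treewidth makes a great many hard problems easy. The same assumption on the underlying graph of a temporal graph tends to achieve little, because a long lifetime provides a second dimension in which a hard instance can be laid out. Temporal versions of vertex cover and matching are NP-hard on stars~\cite{AMSZ} and on paths~\cite{MMNZZ}, respectively. Algorithms for bounded treewidth usually need a further restriction, such as a bound on the lifetime; see the survey by Meeks~\cite{Meeks}. This raises the question of what the structure of the underlying graph is still worth if one accepts approximate solutions.

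We study this question for \textsc{Sliding Window Temporal Coloring} (\SW), introduced by Mertzios, Molter, and Zamaraev~\cite{MMZ}. Each vertex receives a color at each slot. Whenever an edge is active somewhere in a window of $\Delta$ consecutive slots, its endpoints must have different colors at one of its active slots in that window. The case $\Delta=T$ is called \TC. The problem models channel assignment for mobile agents, where two agents that meet must get a chance to communicate within bounded time.

Let $\OPT$ be the least possible number of colors. It is shown in~\cite{MMZ} that deciding whether $\OPT\le2$ is NP-hard even for $\Delta=2$ and constant vertex cover number. It is also shown there that $\OPT+1$ colors can be found in linear FPT time when the vertex cover number is the parameter. That paper ends by asking whether a structurally smaller parameter can take its place. To our knowledge this has remained open, and no approximation ratio independent of the treewidth was known. Note that $w+1$ colors trivially suffice at treewidth~$w$, but the optimum may be two.

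Marino and Silva~\cite{MS} continued the study of this notion of coloring under assumptions on how often and for how long edges are active. Other temporal coloring problems require every snapshot to be properly colored, and then charge for color changes~\cite{Yu,AMS} or constrain the transitions between snapshots~\cite{INRR}.

\subsection{Our Contribution.}

Our main result is a sharp threshold (Theorems~\ref{thm:hard} and~\ref{thm:main}).

\begin{quote}\itshape
Fix $\Delta\ge2$. On every class of underlying graphs of bounded treewidth, \SW\ can be solved with $2\,\OPT-1$ colors in polynomial time. For every $k\ge3$, it is NP-hard to distinguish $\OPT\le k$ from $\OPT\ge 2k-1$, already at treewidth $O(k^4)$.
\end{quote}

Table~\ref{tab} lists all results. They answer the question of~\cite{MMZ} for the standard parameters below the vertex cover number. The additive error of one extends to the feedback vertex number and even to the odd cycle transversal number, except that an instance with $\OPT=2$ and unbounded $\Delta$ may receive four colors. For vertex integrity, treedepth, pathwidth, and treewidth, no constant additive error is possible and the best ratio is exactly two, unless $\mathrm{P}=\mathrm{NP}$.

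\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
Underlying graph & Window & Colors & Complexity & Result\\
\midrule
treewidth $w$ & fixed $\Delta\ge2$ & $2\,\OPT-2$ & NP-hard, $w$ constant & Thm.~\ref{thm:hard}\\
treewidth $w$ & fixed $\Delta$ & $2\,\OPT-1$ & polynomial for fixed $w$ & Thm.~\ref{thm:main}\\
treewidth $w$ & arbitrary & $2\,\OPT$ & polynomial for fixed $w$ & Thm.~\ref{thm:main}\\
treewidth $w$ & arbitrary & $2\,\OPT+1$ & linear FPT & Thm.~\ref{thm:fpt}\\
treewidth $w$ & $\Delta=T$ & $\OPT+1$ & linear FPT & Thm.~\ref{thm:tc}\\
$H$-minor-free & arbitrary & $3\,\OPT$ & polynomial for fixed $H$ & Cor.~\ref{cor:minor}\\
odd cycle transversal & fixed $\Delta$ & $\OPT+1$ & linear FPT & Thm.~\ref{thm:oct}\\
odd cycle transversal & arbitrary & $\max\{\OPT,3\}+1$ & linear FPT & Thm.~\ref{thm:oct}\\
\bottomrule
\end{tabular}
\caption{Overview of the results. The lifetime is arbitrary throughout.}\label{tab}
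\end{table}

The algorithms rest on two statements that do not involve treewidth. In Section~\ref{sec:tc} we show that, on sparse graphs, one extra color removes the dependence on the window length. In Section~\ref{sec:sw} we show that $k$-colorings of overlapping time intervals can be merged into one coloring with $2k-1$ colors. The lower bound comes from a gadget of constant size that shows why such merging fails with $2k-2$ colors: it stores a bit that cannot be changed, however much time is available.

Several ingredients have predecessors. Reserving a slot for a single edge is the idea behind the kernel in~\cite{MMZ}, and the vertex cover hardness proof there also lets vertices carry bits through time. Alternating between two palettes is familiar from static approximation~\cite{DHK}, and is used in another temporal model in~\cite{INRR}. Letting two palettes share one color resembles the ``hiding trick'' in distributed coloring~\cite{CR}. The new difficulty is that two valid colorings may serve an edge at different slots of a window, so that switching from one to the other can leave the edge unserved. The rigidity of $(2k-2)$-colorings of powers of $K_k$ is due to Brakensiek and Guruswami~\cite{BG}. Lemmas~\ref{lem:state} and~\ref{lem:cube} are statements of that kind, which we prove directly.

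\section{Preliminaries and Notation}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. Let $n=|V|$ and $m=|E|\ge1$. The quantity $N=(n+m)T$ bounds the size of both input and output, and \emph{linear} means linear in $N$. A pair $(v,t)\in V\times[T]$ is an \emph{appearance} of~$v$.

\subsection{Sliding-Window Temporal Coloring.}

Let $\Delta\le T$. A \emph{window} is a set of $\Delta$ consecutive slots in $[T]$.

\begin{definition}
A \emph{demand} is a pair $(e,D)$, where $e\in E$ and $D=\lambda(e)\cap W\neq\emptyset$ for some window~$W$. A coloring $\phi$ of the appearances \emph{satisfies} the demand $(uv,D)$ \emph{at} $t\in D$ if $\phi(u,t)\ne\phi(v,t)$. It is \emph{proper} if it satisfies every demand at some slot.
\end{definition}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Minimum} \SW\\[1mm]
\textbf{Input:} A temporal graph $(G,\lambda)$ with lifetime $T$ and an integer $\Delta\le T$.\\
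\textbf{Task:} Find a proper coloring with the least number $\OPT$ of colors.
\end{minipage}}\medskip

We have $2\le\OPT\le\chi(G)$. Colors can be renamed at each slot separately, so only the largest number of colors used at a single slot matters. We say that a demand $(e,D)$ contains, or is contained in, a set of slots if this holds for~$D$.

\subsection{Blocks and Demand Systems.}

The \emph{blocks} are the sets $B_j=[(j-1)\Delta+1,j\Delta]\cap[T]$ for $j\ge1$; they are empty for large $j$. Every window consists of a suffix of one block and a possibly empty prefix of the next.

\begin{definition}
A \emph{demand system} consists of a set $C(v)\subseteq[T]$ for each vertex $v$, and a subset of the demands such that $D\subseteq C(u)\cap C(v)$ for each of its members $(uv,D)$. Its appearances are the pairs $(v,t)$ with $t\in C(v)$. A \emph{$k$-solution} is a map from these appearances to $[k]$ that satisfies all demands of the system. The system has \emph{density} $b$ if $|C(v)\cap B_j|\le b$ for all $v$ and~$j$.
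\end{definition}

The input itself is a demand system of density $\Delta$, with $C(v)=[T]$ for all~$v$.

\subsection{Parameterized Complexity.}

We follow the terminology of~\cite{Cygan}, and $f$ always stands for a computable function. The \emph{vertex integrity} of $G$ is the minimum, over $S\subseteq V$, of $|S|$ plus the order of a largest component of $G-S$. It is an upper bound on treedepth, pathwidth, and treewidth. An \emph{odd cycle transversal} is a set $S$ such that $G-S$ is bipartite. Every vertex cover and every feedback vertex set is one.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Such an order, and a proper $(d+1)$-coloring, can be found in linear time. Graphs of treewidth $w$ are $w$-degenerate.

\begin{lemma}\label{lem:dp}
Let a demand system of density $b$ on a graph of treewidth $w$ be given, let $k\ge2$, and let $I$ be a union of $q$ consecutive blocks. In time $k^{O(bqw)}n$ one can find a $k$-coloring of the appearances in $I$ that satisfies all demands of the system contained in $I$, or decide that none exists.
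\end{lemma}
\begin{proof}
Treat the at most $bq$ colors of a vertex in $I$ as a single value. An edge has at most $2^{bq}$ distinct demands in $I$, and these restrict only the values of its endpoints. Apply the usual dynamic program to a tree decomposition of width $O(w)$, which can be computed in time $2^{O(w)}n$~\cite{Korhonen}.
\end{proof}

\section{\TC}\label{sec:tc}

We begin with an easy observation, for which we claim no novelty: with a single window, small treewidth does not permit an exact algorithm.

\begin{proposition}\label{prop:tc}
\TC\ is NP-hard for two colors, even if the underlying graph has a feedback vertex set of size two.
\end{proposition}
\begin{proof}
We reduce from \textsc{3-SAT} with three distinct variables per clause. The variable $x_i$ corresponds to slot~$i$. Take two vertices $a,b$. For each clause add an edge $a'b'$ on two new vertices, active at the slots of its three variables. For each of its literals, say on $x_i$, add a path of length two from $a$ to $a'$, and a path from $b$ to $b'$ of length two if the literal is positive and three otherwise. These paths are active only at slot~$i$. Deleting $a$ and $b$ leaves a forest.

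Call $x_i$ true if $a$ and $b$ differ in color at slot~$i$. Every choice of their colors extends to a proper $2$-coloring of the paths active at that slot. In each such extension, $a'b'$ is properly colored at slot $i$ exactly when its literal on $x_i$ is true. Hence two colors suffice if and only if the formula is satisfiable.
\end{proof}

\subsection{Sparsification with One Extra Color.}

We now show that one extra color reduces the density from $\Delta$ to a constant. We do this for all $\Delta$, since it is needed again in Section~\ref{sec:sw}. The main idea is that each vertex takes care of the few edges to its earlier neighbors, and has the extra color at all slots that it does not need for this.

Fix an integer $h\ge1$. For an edge $e$ and a block $B$, the \emph{front list} consists of the $h$ smallest elements of $\lambda(e)\cap B$ in increasing order. The \emph{back list} consists of the $h$ largest in decreasing order. If there are fewer than $h$ elements, both lists contain all of them. A list with $h$ entries is \emph{full}. A demand of $e$ is \emph{long} if it contains a full list of $e$, and \emph{short} otherwise. A short demand is the union of an initial segment of a back list and an initial segment of a front list, one of which may be empty.

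\begin{lemma}\label{lem:select}
Let $F$ be a set of at most $h/2$ edges. Suppose that for each $e\in F$ some entries of its lists are marked as \emph{good for $e$}, and that every short demand of $e$ contains such an entry. Then one can select, from the lists of each $e\in F$, \emph{kept} slots and \emph{private} slots of $e$ such that:
\begin{enumerate}[(i)]
\item the kept slots of $e$ are good for $e$;
\item a private slot belongs to only one edge and is not a kept slot of any edge;
\item every demand of $e$ contains a kept or a private slot of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
From each list that has a good entry, keep the first one. Then go through the full lists without a good entry, and in each of them declare private an entry that has not been selected so far. Such an entry exists, because a block has at most $2|F|\le h$ lists and each list selects at most one slot.

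A long demand contains a full list, and hence the slot selected from it. A short demand contains a good entry. This entry lies in one of its two initial segments, so the first good entry of that list lies there too.
\end{proof}

\begin{theorem}\label{thm:core}
Let $G$ be $d$-degenerate. In time $d^{O(1)}N$ one can compute a demand system of density $4d^2$, called the \emph{core}, that has an $\OPT$-solution. Any $c$-solution of the core can be turned, in the same time, into a proper coloring of $(G,\lambda)$ with $c+1$ colors.
\end{theorem}
\begin{proof}
Fix a degeneracy order, and let $F(v)$ be the set of edges from $v$ to earlier vertices. Put $h=2d$ and let $C(v)$ be the union of all lists of edges in $F(v)$. Then $C(v)$ has at most $4d^2$ slots in each block. The core consists of these sets and all demands $(uv,D)$ with $D\subseteq C(u)\cap C(v)$. It is found by sliding a window over the active slots of each edge. An optimal coloring restricts to an $\OPT$-solution of the core.

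Let $\sigma$ be a $c$-solution, and fix a vertex $v$. Call an entry $t$ of a list of $uv\in F(v)$ good if $t\notin C(u)$ or $\sigma(u,t)\ne\sigma(v,t)$. A short demand of $uv$ is contained in $C(v)$. Either it has a slot outside $C(u)$, or it belongs to the core and $\sigma$ satisfies it. In both cases it contains a good entry, so Lemma~\ref{lem:select} applies to $F(v)$.

We define a coloring $\phi$ with colors $0,\dots,c$, treating the vertices in the degeneracy order. For the vertex $v$:
\begin{itemize}
\item if $t$ is a kept slot of an edge in $F(v)$, put $\phi(v,t)=\sigma(v,t)$;
\item if $t$ is a private slot of $uv\in F(v)$, put $\phi(v,t)=\sigma(v,t)$ if $\phi(u,t)=0$, and $\phi(v,t)=0$ otherwise;
\item at all other slots put $\phi(v,t)=0$.
\end{itemize}
This is well defined by (ii). Every vertex $u$ has color $0$ outside $C(u)$, and color $0$ or $\sigma(u,t)$ at each $t\in C(u)$. By (i), the edge $uv\in F(v)$ is therefore properly colored at its kept slots. At its private slots, exactly one endpoint has color~$0$. By (iii), $\phi$ is proper.
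\end{proof}

\begin{theorem}\label{thm:tc}
If the underlying graph has treewidth $w$, then \TC\ can be solved with at most $\OPT+1$ colors in time $(w+1)^{O(w^3)}N$.
\end{theorem}
\begin{proof}
There is only one nonempty block. Using Lemma~\ref{lem:dp}, find a $k$-solution of the core for the least possible $k\ge2$. Then $k\le\OPT\le w+1$. Now apply Theorem~\ref{thm:core}.
\end{proof}

By Proposition~\ref{prop:tc}, the additive error cannot be avoided unless $\mathrm{P}=\mathrm{NP}$.

\section{\SW}\label{sec:sw}

We now let the window slide. We first prove the lower bound and then give the algorithms.

\subsection{NP-Hardness.}

\begin{theorem}\label{thm:hard}
Let $k\ge3$ and $\Delta\ge2$ be fixed. It is NP-hard to distinguish instances of \SW\ with $\OPT\le k$ from instances with $\OPT\ge2k-1$, even if the underlying graph has vertex integrity at most $5k^4$.
\end{theorem}

The analogous statement for $k=2$ is the exact hardness result of~\cite{MMZ}. We start by explaining how to read a bit from a coloring with $2k-2$ colors.

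Let $X=[k]\times[k]$. The \emph{cell} $(a,b)\in X$ lies in row $a$ and column~$b$. Two cells are \emph{opposite} if they share neither a row nor a column. A \emph{chart} is a finite set $U$ with a surjective map $U\to X$, which places each element in a cell. A coloring of a chart is \emph{admissible} if it uses at most $2k-2$ colors and elements in opposite cells have different colors.

In an admissible coloring, the cells in which a given color occurs are pairwise non-opposite, so they all lie in one row or all in one column. A color that occurs in two cells of row $a$ is a \emph{row color} of $a$, and \emph{column colors} are defined in the same way. No color belongs to two different rows or columns in this sense. The coloring has \emph{state $0$} if every row has a row color, and \emph{state $1$} if every column has a column color. Transposing a chart, that is, exchanging rows and columns, exchanges the two states.

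\begin{lemma}\label{lem:state}
Consider an admissible coloring of a chart $U$.
\begin{enumerate}[(i)]
\item It has exactly one state.
\item In state $0$, there are two cells in a common row whose elements all have one and the same color. In state $1$, there are two such cells in a common column.
\item If $U'\subseteq U$ meets every cell, then the restriction to $U'$ has the same state.
\end{enumerate}
\end{lemma}
\begin{proof}
Having both states would require $2k$ colors. Assign each used color to one row or column that contains all its cells. If some row and some column both received no color, then the elements of their common cell would be uncolored. So, by symmetry, we may assume that every row $a$ receives $c_a\ge1$ colors. Let $M$ be the set of columns that receive none. From $\sum_a c_a+(k-|M|)\le2k-2$ we get
\[
|M|\ \ge\ 2+\sum_a(c_a-1).
\]
In particular $|M|>c_a$ for every $a$. The cells $(a,b)$ with $b\in M$ contain only colors assigned to row $a$, so two of them share a color. Hence the state is $0$, which proves~(i). Since $\sum_a c_a<2k$, some row has $c_a=1$. As $|M|\ge2$, this row proves~(ii). Finally, row and column colors of a restriction are row and column colors of the whole coloring, so (iii) follows from~(i).
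\end{proof}

Let $Z=[k]^3$. For $j\in[3]$, let $Z_j\subseteq Z$ be the chart that has, in the cell $(a,b)$, the single point with value $b$ in coordinate $j$ and value $a$ in the other two coordinates. Points in opposite cells of $Z_j$ differ in all three coordinates.

\begin{lemma}\label{lem:cube}
Let $k\ge3$. Color $Z$ with at most $2k-2$ colors so that points that differ in all three coordinates have different colors. Then at least one of $Z_1,Z_2,Z_3$ has state~$1$.
\end{lemma}
\begin{proof}
Suppose that all three have state $0$. For $a\in[k]$ and $j\in[3]$, pick a row color $\gamma_j(a)$ of row $a$ in $Z_j$. It occurs on two points that differ in coordinate $j$ and have value $a$ elsewhere. Any point of this color agrees with each of these two points in some coordinate. Therefore
\begin{equation}\label{eq:star}
\text{every point of color $\gamma_j(a)$ has value $a$ in some coordinate other than $j$.}
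\end{equation}
Put $\Gamma(a)=\{\gamma_1(a),\gamma_2(a),\gamma_3(a)\}$. If $a\ne a'$, then one of the two points that define $\gamma_i(a')$ has no coordinate equal to~$a$. By~\eqref{eq:star}, the sets $\Gamma(a)$ are thus pairwise disjoint.

Let $M=\{a:|\Gamma(a)|=1\}$. Counting colors gives $|M|+2(k-|M|)\le2k-2$, so $|M|\ge2$. For $a\in M$, statement~\eqref{eq:star} applies to the color in $\Gamma(a)$ with all three values of $j$. So every point of that color has at least two coordinates equal to~$a$.

Choose a set $A=\{a_1,\dots,a_\ell\}$ with $M\subseteq A\subseteq[k]$ and $\ell=\max\{|M|,3\}$. Then $\ell\le|M|+1$. The $\ell$ points $(a_i,a_{i+1},a_{i+2})$, with indices modulo $\ell$, differ pairwise in all coordinates and so have distinct colors. None of these colors lies in $\Gamma(a)$ with $a\in M$, since each point has three distinct coordinates. None lies in $\Gamma(a)$ with $a\notin A$, by~\eqref{eq:star}. The total number of colors is therefore at least
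\[
\ell+|M|+2(k-\ell)\ \ge\ 2k-1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{3-SAT}, first for $\Delta=2$. Given a formula with $q$ clauses of three literals each, we construct a temporal graph with lifetime $T=4q$.

\emph{Variable gadget:} For each variable we create a \emph{register} with vertex set $X\times X$. The vertex $(x,y)$ is placed in cell $x$ at even slots and in cell $y$ at odd slots. Two vertices $(x,y)$ and $(x',y')$ are adjacent in the following four mutually exclusive cases.
\begin{enumerate}
\item $x,x'$ are opposite. The edge is active at all even slots.
\item $x,x'$ are not opposite and $y,y'$ are opposite. The edge is active at all odd slots.
\item $x,x'$ are distinct cells of a row and $y,y'$ are distinct cells of a column. The edge is always active.
\item $x,x'$ are distinct cells of a column and $y,y'$ are distinct cells of a row. The edge is always active.
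\end{enumerate}
At an even slot the whole gadget is a chart. At an odd slot each \emph{fiber} $\{x\}\times X$ is a chart.

\emph{Clause gadget:} One gadget serves all clauses. It consists of the set $Z$ and three \emph{valves} $Q_1,Q_2,Q_3$. A valve is a copy of a register without the edges of type~4. Two points of $Z$ that differ in all coordinates are joined by an edge, active at the slots $4i-1$ for $i\in[q]$.

\emph{Connection of the gadgets:} To \emph{link} two disjoint charts at slot $t$, we join every vertex of one to all vertices of the other that lie in opposite cells, and make these edges active at~$t$. For each $i\in[q]$ and $j\in[3]$ we add two links.
\begin{itemize}
\item At slot $4i-2$, we link $Q_j$ with the register of the variable in the $j$th literal of clause~$i$. If the literal is negative, we use the transposed chart of the register.
\item At slot $4i-1$, we link one fixed fiber of $Q_j$ with $Z_j$.
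\end{itemize}

Deleting the $3k^4+k^3$ vertices of the clause gadget leaves components with at most $k^4$ vertices. So the vertex integrity is at most $5k^4$. Apart from those of types 3 and~4, no edge is active at two consecutive slots. All these other edges must therefore be properly colored whenever they are active.

\emph{($\Rightarrow$):} Suppose that the formula is satisfiable. Fix a satisfying assignment and select one true literal in each clause. To put a register or valve in \emph{mode $0$} at a slot, color each vertex with the row index of its current cell. For \emph{mode $1$}, use the column index. Edges of types 1 and~2 are properly colored in both modes. In a window, the edges of type~3 fail only if the even slot has mode $0$ and the odd slot has mode~$1$. The edges of type~4 fail only in the reverse case.

Keep each register in the mode given by the truth value of its variable. At the slots $4i-3,\dots,4i$, put $Q_j$ in the modes $0,\tau,\tau',1$, respectively. Here $\tau$ is the truth value of the $j$th literal of clause $i$, and $\tau'=1$ exactly if this literal is selected. Since $\tau'\le\tau$, the mode at an odd slot never exceeds the mode at a neighboring even slot. Thus all demands inside registers and valves are satisfied.

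At slot $4i-1$, color $z\in Z$ with $z_{j^*}$, where $j^*$ is the position of the selected literal. At the other slots give $Z$ the color~$1$. At slot $4i-1$ the edges inside $Z$ are properly colored, the chart $Z_{j^*}$ is colored by columns, and the other two charts $Z_j$ are colored by rows. In every link, the two charts are both colored by rows or both by columns. So the link edges are properly colored too, and $\OPT\le k$.

\emph{($\Leftarrow$):} Suppose that there is a proper coloring with at most $2k-2$ colors. At an even slot, each register and each valve is admissibly colored because of the edges of type~1, and so has a state. At an odd slot, the union of two fibers $\{x,x'\}\times X$ is admissibly colored whenever $x$ and $x'$ are not opposite, because of the edges of type~2. By Lemma~\ref{lem:state}(iii), these two fibers have the same state. For any two cells there is a cell opposite to neither, so all fibers have the same state. We call this the state of the gadget at the odd slot.

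\begin{claim}\label{cl}
Let $\{t,t'\}$ be a window with $t$ even. If a register or valve has state $1$ at $t'$, then it has state $1$ at~$t$. For a register, the same holds for state~$0$.
\end{claim}
\noindent\emph{Proof of Claim~\ref{cl}.}
Suppose that the state is $0$ at $t$ and $1$ at~$t'$. By Lemma~\ref{lem:state}(ii), there are distinct cells $x,x'$ in a row such that $\{x,x'\}\times X$ is monochromatic at~$t$. At $t'$, this same set is an admissibly colored chart in state~$1$. Applying Lemma~\ref{lem:state}(ii) to it gives distinct cells $y,y'$ in a column such that $\{x,x'\}\times\{y,y'\}$ is monochromatic at~$t'$. Then the edge of type~3 between $(x,y)$ and $(x',y')$ is monochromatic at both slots, a contradiction. Exchanging rows and columns and using type~4 proves the second statement.\hfill$\diamond$\medskip

Hence each register keeps its state during the whole lifetime. We take this state as the value of its variable. The union of two linked charts is admissibly colored at the slot of the link, so the two have the same state by Lemma~\ref{lem:state}(iii).

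Consider clause~$i$. By Lemma~\ref{lem:cube}, some $Z_j$ has state $1$ at slot $4i-1$, and hence so does $Q_j$. By Claim~\ref{cl}, $Q_j$ also has state $1$ at slot $4i-2$. The link at that slot shows that the $j$th literal of the clause is true. So the formula is satisfiable.

Finally let $\Delta>2$. As in~\cite{MMZ}, we insert empty slots: move the slots $2i-1$ and $2i$ to $(i-1)\Delta+1$ and $(i-1)\Delta+2$. Every window now contains exactly two original slots. These were consecutive, and every consecutive pair occurs in some window. So neither $\OPT$ nor the underlying graph changes.
\end{proof}

\begin{cor}
Unless $\mathrm{P}=\mathrm{NP}$, there are no constants $\varepsilon>0$ and $c$ such that $(2-\varepsilon)\OPT+c$ colors can be found in polynomial time on every class of bounded vertex integrity. This holds for each fixed $\Delta\ge2$.
\end{cor}
\begin{proof}
We may assume $\varepsilon\le1$. Apply Theorem~\ref{thm:hard} with $k\ge3$ such that $\varepsilon k\ge c+2$.
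\end{proof}

\subsection{Optimal Approximation Algorithm Assuming $\mathrm{P}\ne\mathrm{NP}$.}

The main idea is to solve overlapping time intervals independently. On each overlap, the vertices move from the old solution to the new one at individually chosen times.

Fix a demand system and an integer $L\ge1$. Group the blocks into \emph{zones} $I_1,I_2,\dots$ of $L$ consecutive blocks each, and put $I_0=\emptyset$. The \emph{rank} $r(t)\in[L]$ of a slot is the position of its block within its zone. \emph{Local $k$-solutions} are colorings $\phi^0,\phi^1,\dots$ with colors in $[k]$, where $\phi^z$ is defined on the appearances in $I_z\cup I_{z+1}$ and satisfies all demands of the system contained in $I_z\cup I_{z+1}$. Thus the zone $I_z$ has an old coloring $\phi^{z-1}$ and a new coloring~$\phi^z$.

\begin{definition}
A \emph{schedule} for the zone $I_z$ consists of a \emph{deadline} $s(v)\in[L]$ for each vertex and a set $N_t\subseteq\{v:t\in C(v)\}$ for each $t\in I_z$, such that:
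\begin{itemize}
\item[\textup{(S1)}] if $t\in C(v)$ and $s(v)\le r(t)$, then $v\in N_t$;
\item[\textup{(S2)}] if $uv\in E$, $u,v\in N_t$, and $s(u),s(v)\ge r(t)$, then $\phi^{z-1}(u,t)=\phi^{z-1}(v,t)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:merge}
Given local $k$-solutions and a schedule for every zone, define, for each appearance $(v,t)$ with $t\in I_z$,
\[
\theta(v,t)=\begin{cases}\phi^z(v,t)&\text{if }v\in N_t,\\ k+\phi^{z-1}(v,t)&\text{otherwise.}\end{cases}
\]
Then $\theta$ satisfies all demands of the system.
\end{lemma}
\begin{proof}
Let $(uv,D)$ be a demand of the system with $D\subseteq B_j\cup B_{j+1}$. Let $B_{j+1}$ be block number $i+1$ of the zone $I_z$, where $0\le i<L$. Then $B_j$ is block number $i$ of $I_z$ if $i\ge1$, and the last block of $I_{z-1}$ if $i=0$. Let $s$ denote the deadlines in~$I_z$.

\emph{Case 1: one endpoint, say $u$, has $s(u)\le i$.} Then $i\ge1$ and $D\subseteq I_z$, so $\phi^z$ satisfies the demand at some $t\in D$. By (S1) we have $\theta(u,t)=\phi^z(u,t)$. The color $\theta(v,t)$ either equals $\phi^z(v,t)$ or exceeds~$k$. In both cases it differs from $\theta(u,t)$.

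\emph{Case 2: $s(u),s(v)\ge i+1$.} Since $D\subseteq I_{z-1}\cup I_z$, the coloring $\phi^{z-1}$ satisfies the demand at some $t\in D$. If $t\in I_{z-1}$, then $r(t)=L$, so $\theta$ agrees with $\phi^{z-1}$ at $t$ by (S1) for that zone. If $t\in I_z$, then $r(t)\le i+1$, so by (S2) at most one of $u,v$ lies in~$N_t$. If neither does, their old colors distinguish them. If exactly one does, then exactly one of their colors exceeds~$k$.
\end{proof}

The coloring $\theta$ has up to $2k$ colors. To save one, we move an entire old color class to the new coloring at every slot. A vertex then moves for good once it has belonged to the chosen classes throughout a block.

\begin{lemma}\label{lem:slow}
Let the system have density $b$ and let $L>k^b\ln n$. Given local $k$-solutions, one can compute in time $(nk)^{O(1)}T$ schedules for which $\theta$ uses at most $2k-1$ colors at each slot.
\end{lemma}
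\begin{proof}
Fix a zone $I_z$. We choose a color $a_t\in[k]$ for each of its slots. Say that $v$ \emph{matches} a block $B$ of the zone if $\phi^{z-1}(v,t)=a_t$ for all $t\in C(v)\cap B$. Every vertex matches an empty block.

If the colors $a_t$ in a block are chosen uniformly and independently, then each vertex matches it with probability at least $k^{-b}$. We treat the blocks in order. By the method of conditional expectations, we choose the colors so that each block is matched by at least a $k^{-b}$ fraction of the vertices that have matched no earlier block of the zone. Since $n(1-k^{-b})^L<1$, every vertex matches some block. Let $s(v)$ be the position of the first block that $v$ matches, and put
\[
N_t=\{v:\ t\in C(v),\text{ and }s(v)\le r(t)\text{ or }\phi^{z-1}(v,t)=a_t\}.
\]
Condition (S1) is immediate. If $v\in N_t$ and $s(v)\ge r(t)$, then $\phi^{z-1}(v,t)=a_t$; when $s(v)=r(t)$, this holds because $v$ matches the block of~$t$. This gives (S2). Finally, the color $k+a_t$ is not used at slot~$t$.
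\end{proof}

\begin{theorem}\label{thm:main}
If the underlying graph has treewidth $w$, then one can compute a proper coloring with
\begin{enumerate}[(a)]
\item at most $2\,\OPT-1$ colors in time $n^{f(w,\Delta)}\,T$;
\item at most $2\,\OPT$ colors in time $n^{f(w)}\,T$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a) we use the input as the demand system, with density $b=\Delta$. For (b) we use the core, with density $b=4w^2$. Both systems have an $\OPT$-solution.

For $k=2,3,\dots$, put $L=\lfloor k^b\ln n\rfloor+1$ and try to compute local $k$-solutions by Lemma~\ref{lem:dp}. The first success occurs at some $k\le\OPT\le w+1$. Each $k$ requires $O(T)$ calls, and each call takes time $k^{O(bLw)}n\le n^{f(w,b)}$. After renaming the colors at each slot, Lemmas~\ref{lem:merge} and~\ref{lem:slow} give a $(2k-1)$-solution of the system. This proves~(a). For~(b), apply Theorem~\ref{thm:core}, which adds one color.
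\end{proof}

\subsection{Fixed-Parameter Approximation.}

With one more color, the length of a zone no longer needs to depend on~$n$.

\begin{theorem}\label{thm:fpt}
If the underlying graph has treewidth $w$, then one can compute a proper coloring with at most $2\,\OPT+1$ colors in time $(w+1)^{O(w^4)}N$. One can also compute one with at most $2\,\OPT$ colors in time $f(w,\Delta)\,N$.
\end{theorem}
\begin{proof}
Put $L=w+1$ and let $s\colon V\to[L]$ be a proper coloring of the static graph~$G$. In every zone, use $s$ as the deadline function and put $N_t=\{v: t\in C(v),\ s(v)\le r(t)\}$. Then (S1) holds. Two vertices of $N_t$ with deadlines at least $r(t)$ both have deadline $r(t)$, so they are not adjacent. Hence (S2) holds too.

By Lemma~\ref{lem:merge}, local $k$-solutions now yield a $2k$-solution. Find them for the least possible $k\le\OPT$ by Lemma~\ref{lem:dp}, in time $(w+1)^{O(bw^2)}$ per vertex and zone, where $b$ is the density. Using the core and Theorem~\ref{thm:core} gives the first statement. Using the input itself gives the second.
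\end{proof}

\subsection{Further Structural Graph Parameters.}

We first pass from bounded treewidth to excluded minors. For each fixed graph $H$, the $H$-minor-free graphs have bounded degeneracy~\cite{Mader}. Moreover, the vertex set of such a graph can be partitioned in polynomial time into two sets, each inducing a graph of treewidth bounded in terms of $H$~\cite{DHK}. Treating the two parts separately would cost a factor of four. We do better by letting them change solutions at different times.

\begin{cor}\label{cor:minor}
For every fixed $H$, \textsc{Minimum} \SW\ has a polynomial-time $3$-approximation on $H$-minor-free underlying graphs, with $\Delta$ part of the input.
\end{cor}
\begin{proof}
Compute the core, whose density $b$ is a constant, and a partition $V=V_1\cup V_2$ as above. Use zones of $2L$ blocks, where $L=\lfloor k^b\ln n\rfloor+1$. Let $k\ge2$ be least such that the restrictions of the core to $V_1$ and to $V_2$ both have local $k$-solutions. Then $k\le\OPT\le\chi(G)$ is bounded, so Lemma~\ref{lem:dp} finds these in polynomial time.

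For $V_1$, use the construction of Lemma~\ref{lem:slow} in the first $L$ blocks of each zone. After that, all deadlines have passed and $V_1$ uses only $k$ colors. For $V_2$, put $N_t=\emptyset$ in the first $L$ blocks, so that it uses only $k$ colors there, and use the construction in the last $L$ blocks. Both are schedules. At each slot, give the two parts disjoint sets of colors, which satisfies all demands of the core between them. This takes at most $(2k-1)+k$ colors, and Theorem~\ref{thm:core} adds one.
\end{proof}

Finally we return to an additive error of one. The algorithm of~\cite{MMZ} gives a fresh color permanently to all vertices outside a vertex cover. If these vertices only induce a bipartite graph, we let its two sides take turns in using the fresh color. This prevents them from carrying information through time.

\begin{theorem}\label{thm:oct}
If the underlying graph has an odd cycle transversal of size $p\ge1$, then one can compute a proper coloring with
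\begin{enumerate}[(a)]
\item at most $\OPT+1$ colors in time $f(p)\,\Delta^{O(p^2)}N$;
\item at most $\max\{\OPT,3\}+1$ colors in time $f(p)\,N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Find an odd cycle transversal $S$ with $|S|\le p$ in time $f(p)(n+m)$~\cite{IOY}. Let $Y_0,Y_1$ be the sides of $G-S$, and put $h=p^2$. Given $k\ge2$, we describe a procedure that finds a proper coloring with colors $0,\dots,k$ whenever $\OPT\le k$. It is run for increasing $k$, starting from $2$ in (a) and from $3$ in~(b). Note that $\OPT\le p+2$.

\emph{Edges outside $G[S]$:} In the block $B_j$, the vertices of $Y_{j\bmod2}$ are \emph{sheltered} and get color~$0$. No other vertex gets color~$0$. The vertices of the other side are \emph{exposed}. Every edge of $G-S$ is thus properly colored at all times.

We will choose a set $R\subseteq[T]$. At slots outside $R$, all of $S$ gets color $1$ and all exposed vertices get color~$2$. Consider a demand $(vy,D)$ with $v\in S$ and $y\notin S$. It is satisfied if $D\not\subseteq R$, or if $D$ meets a block in which $y$ is sheltered. Otherwise $D\subseteq R\cap B$ for a single block $B$ in which $y$ is exposed, because $D$ lies in two consecutive blocks.

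Call a $k$-coloring of $S\times R$ \emph{extendable in $B$} if, for each $y$ exposed in $B$, some $k$-coloring of $\{y\}\times(R\cap B)$ satisfies all demands between $y$ and $S$ that are contained in $R\cap B$. This depends only on the colors of $S\times(R\cap B)$. It is tested by trying the $k^{|R\cap B|}$ colorings for each $y$ separately. A coloring that is extendable in every block extends to one that satisfies all demands of edges outside $G[S]$. Conversely, the restriction of a proper $k$-coloring to $S\times R$ is extendable in every block, whatever $R$ is.

\emph{Proof of (a):} We look for a set $R$ with at most $h$ slots per block, and a $k$-coloring of $S\times R$ that is extendable in every block and satisfies every demand of $G[S]$ at a slot of~$R$. These exist if $\OPT\le k$. Indeed, take a proper $k$-coloring, and for each block and each edge of $G[S]$ put into $R$ the first and the last slot of the block, if any, at which the edge is active and properly colored. This suffices because a window is a suffix of a block followed by a prefix of the next.

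There are at most $(\Delta+1)^hk^{ph}$ choices for each block, and every condition involves at most two consecutive blocks. So dynamic programming over the blocks finds a solution in the stated time.

\emph{Proof of (b):} Let $k\ge3$, and let $R$ be the union of all front and back lists of edges of $G[S]$, with list length~$h$. It has at most $h^2$ slots per block. We look for a $k$-coloring $\sigma$ of $S\times R$ that is extendable in every block and satisfies the demands of $G[S]$ that are contained in~$R$. It exists if $\OPT\le k$. It is found by dynamic programming over the blocks, now with only $k^{ph^2}$ choices per block. Extend $\sigma$ as above.

Call a list entry good for an edge of $G[S]$ if $\sigma$ colors the edge properly there. Short demands of $G[S]$ are contained in $R$, so they contain good entries. Apply Lemma~\ref{lem:select} to the at most $h/2$ edges of $G[S]$. At each private slot of an edge $uv$, recolor $u$ with $1$, the rest of $S$ with $2$, and all exposed vertices with~$3$. At that slot, $uv$ and all edges outside $G[S]$ are then properly colored. The kept slots are unchanged. Hence all demands are satisfied.
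\end{proof}

\section{Conclusion}

We have shown that, for every fixed $\Delta\ge2$, the best guarantee achievable in polynomial time for \SW\ on bounded treewidth is exactly $2\,\OPT-1$ colors, unless $\mathrm{P}=\mathrm{NP}$. The optimal ratio remains two when $\Delta$ is part of the input. An additive error of one is possible for a single window on bounded treewidth, and for sliding windows on graphs with a bounded odd cycle transversal.

Some questions about a single color remain open. We do not know whether $2\,\OPT-1$ colors can be found in polynomial time on bounded treewidth when $\Delta$ is unbounded, or in FPT time when $\Delta$ is fixed. We also do not know whether instances with $\OPT=2$ can be given three colors in the running time of Theorem~\ref{thm:oct}(b). Finally, the best ratio that holds for all proper minor-closed classes lies between two and three, and it would be interesting to determine it.

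\begin{thebibliography}{99}
\bibitem{AMS} D.~Adamson, G.~B. Mertzios, and P.~G. Spirakis. Maintaining bipartite colourings on temporal graphs on a budget. arXiv:2511.20338, 2025.
\bibitem{AMSZ} E.~C. Akrida, G.~B. Mertzios, P.~G. Spirakis, and V.~Zamaraev. Temporal vertex cover with a sliding time window. \emph{J. Comput. Syst. Sci.}, 107:108--123, 2020.
\bibitem{BG} J.~Brakensiek and V.~Guruswami. New hardness results for graph and hypergraph colorings. In \emph{Proc. CCC}, 2016.
\bibitem{CR} X.~Coiteux-Roy, F.~d'Amore, R.~Gajjala, F.~Kuhn, F.~Le~Gall, H.~Lievonen, A.~Modanese, M.-O. Renou, G.~Schmid, and J.~Suomela. No distributed quantum advantage for approximate graph coloring. In \emph{Proc. STOC}, 2024. arXiv:2307.09444.
\bibitem{Cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
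\bibitem{DHK} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Algorithmic graph minor theory: Decomposition, approximation, and coloring. In \emph{Proc. FOCS}, 2005.
\bibitem{INRR} A.~Ibiapina, M.~H. Nguyen, M.~Rabie, and C.~Robin. How to color temporal graphs to ensure proper transitions. arXiv:2505.10207, 2025.
\bibitem{IOY} Y.~Iwata, K.~Oka, and Y.~Yoshida. Linear-time FPT algorithms via network flow. In \emph{Proc. SODA}, 2014.
\bibitem{KKK} D.~Kempe, J.~Kleinberg, and A.~Kumar. Connectivity and inference problems for temporal networks. \emph{J. Comput. Syst. Sci.}, 64(4):820--842, 2002.
\bibitem{Korhonen} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{Proc. FOCS}, 2021.
\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 174:265--268, 1967.
\bibitem{MS} A.~Marino and A.~Silva. Coloring temporal graphs. \emph{J. Comput. Syst. Sci.}, 123, 2022.
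\bibitem{Meeks} K.~Meeks. Techniques for taming temporal graphs. In \emph{Surveys in Combinatorics 2026}. arXiv:2612.11340.
\bibitem{MMNZZ} G.~B. Mertzios, H.~Molter, R.~Niedermeier, V.~Zamaraev, and P.~Zschoche. Computing maximum matchings in temporal graphs. \emph{J. Comput. Syst. Sci.}, 137, 2023.
\bibitem{MMZ} G.~B. Mertzios, H.~Molter, and V.~Zamaraev. Sliding window temporal graph coloring. arXiv:1811.04753, 2018. Journal version in \emph{J. Comput. Syst. Sci.}, 120:97--115, 2021.
\bibitem{Yu} F.~Yu, A.~Bar-Noy, P.~Basu, and R.~Ramanathan. Algorithms for channel assignment in mobile wireless networks using temporal coloring. In \emph{Proc. MSWiM}, 2013.
\end{thebibliography}

\end{document}
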